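\documentclass[12pt,a4paper]{article}

\usepackage{amsthm}
\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corol}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defin}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Comp}{K(\R^n)}
\newcommand{\haus}{\operatorname{haus}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\Lip}{\mathrm{Lip}(\cL)}
\newcommand{\PL}{\mathcal{S}_{\chi}}
\newcommand{\dm}{\delta_{\max}}
\newcommand{\ff}{\mathbf{f}}

\begin{document}

\title{A Short Proof of the Error Estimates\\ for Metric Linear Operators}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\small
\noindent\textbf{Abstract.} We give a short proof of the error
estimates of Dyn, Farkhi and Mokhov for the approximation of
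univariate set-valued functions by metric linear operators. One
convexity argument covers Lipschitz functions, functions of bounded
variation, and continuous functions sampled uniformly. Neither the
metric average nor an intermediate set-valued interpolant is needed.
Under the original hypotheses the proof yields smaller constants,
which are best possible. Metric Bernstein and Schoenberg operators
serve as examples.

\medskip
\noindent\textbf{Key words:} set-valued functions, metric chains,
metric linear operators, bounded variation, modulus of continuity,
best constants.

\noindent\textbf{Mathematics Subject Classification 2020:} 26E25,
41A35, 41A36, 41A44
\par}

\section{Introduction}

In this work we simplify the error analysis of metric linear
operators, which approximate set-valued functions (SVFs) with compact,
possibly non-convex, images. Minkowski sums are unsuitable for this
task: Bernstein polynomials built with them tend to the convex hull of
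the function~\cite{Vitale}.

Artstein~\cite{Artstein} obtained convergent piecewise linear
interpolants by averaging each point of one set with its nearest
points in the other, an operation called the metric average. Dyn,
Farkhi and Mokhov~\cite{DFM} passed from such pairs to chains of
nearest points, and so attached a metric analogue to every linear
operator based on samples. Their main result, Theorems 5.2--5.4
of~\cite{DFM}, transfers error estimates from an operator to its
metric analogue, for three classes of SVFs. The proof goes through a
set-valued piecewise linear interpolant. This is identified with
Artstein's interpolant and estimated by the metric property of the
metric average. Its regularity, and that of its piecewise linear
selections, is then derived class by class, in three lemmas and two
corollaries.

The theory is developed further in~\cite{Book,Integral,BV}. The later
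analysis uses piecewise constant chain functions and their pointwise
limits, the metric selections; see~\cite[Section~4]{Fourier}
and~\cite{IntOp}. It does not directly give the theorems
of~\cite{DFM}, whose hypotheses concern only continuous piecewise
linear functions. Moreover, in its bounds for chain functions the mesh
size is added to the argument of the modulus of continuity. (We
compare with the arXiv texts of~\cite{DFM,Fourier,IntOp} and follow
their numbering. For~\cite{Book,Integral,BV} we rely on the accounts
in~\cite{Fourier,IntOp}.)

From~\cite{DFM} we keep the idea of applying the operator to the
piecewise linear interpolant of a chain, and we make two changes.
First, the approximant is compared directly with the nearest sample of
the SVF. This removes the set-valued interpolant and the metric
average. Second, a bound $\alpha+\beta(z-y)$ on the increments of a
piecewise linear function over intervals $[y,z]$ need only be checked
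at the knots, by convexity. This replaces the regularity analysis, and
the three theorems become three choices of $(\alpha,\beta)$.

The second step combines two known devices, whose sources we quote
from memory. The H\"older seminorm of a polygonal line is attained at
two vertices, a fact used in probability theory (see
e.g.~\cite{MRS}). Affine majorants of a modulus of continuity underlie
Stechkin's lemma on concave majorants and Popoviciu's estimate for
Bernstein polynomials (see~\cite{DL}). Everything we need of either is
proved below.

Section~\ref{S:prelim} fixes the notation, and Section~\ref{S:chains}
recalls the operators. Section~\ref{S:PL} contains the only lemma.
The error estimates are stated and proved in Section~\ref{S:main}. In
Section~\ref{S:ex}, on which the proof does not depend, we treat two
classical operators and show that the constants cannot be lowered.

\section{Preliminaries}\label{S:prelim}

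\noindent$\bullet$ We write $|\cdot|$ for the Euclidean norm and
$\Comp$ for the family of nonempty compact sets in $\R^n$. For
$B\in\Comp$, the points of $B$ nearest to $p\in\R^n$ form a nonempty
set $\Pi_B(p)$.

\smallskip
\noindent$\bullet$ Nonempty bounded sets $A,B\subset\R^n$ are compared
by the Hausdorff distance
$$
 \haus(A,B)=\max\Big\{\sup_{p\in A}\dist(p,B),\
 \sup_{q\in B}\dist(q,A)\Big\}.
$$

\noindent$\bullet$ Let $f$ map $[a,b]$ into a metric space $(X,\rho)$.
We write $f\in\Lip$ if $\rho(f(y),f(z))\le\cL|z-y|$ for all $y,z$, and
we put
$$
 \omega(f,t)=\sup\{\rho(f(y),f(z)):\ |z-y|\le t\},\qquad t\ge0 .
$$
For $y<z$ and $t>0$, cutting $[y,z]$ into $\lceil (z-y)/t\rceil$ equal
parts gives
\begin{equation}\label{E:mod}
 \rho(f(y),f(z))\le\Big(1+\frac{z-y}{t}\Big)\,\omega(f,t).
\end{equation}

\noindent$\bullet$ The variation $v_f(y)$ is the supremum of
$\sum_l\rho(f(y_{l-1}),f(y_l))$ over all partitions of $[a,y]$, and
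$f$ has bounded variation if $v_f(b)<\infty$. In that case, appending
$z$ to the partitions of $[a,y]$ gives
\begin{equation}\label{E:var}
 \rho(f(y),f(z))\le v_f(z)-v_f(y),\qquad y<z .
\end{equation}

\noindent$\bullet$ Throughout, $\chi$ is a partition
$a=x_0<\dots<x_N=b$, and $\dm=\max_l(x_l-x_{l-1})$. The space $\PL$
consists of the functions $s:[a,b]\to\R^n$ that are affine on every
$[x_{l-1},x_l]$.

\section{Metric chains and metric linear operators}\label{S:chains}

Fix $F:[a,b]\to\Comp$, and put $F_l=F(x_l)$ and
$d_l=\haus(F_{l-1},F_l)$. Both definitions below come from~\cite{DFM}.

\begin{defin}
A tuple $\ff=(f_0,\dots,f_N)\in F_0\times\dots\times F_N$ is a
\textbf{metric chain} if, for some $k\in\{0,\dots,N\}$,
$$
 f_l\in\Pi_{F_l}(f_{l+1})\quad(l<k),\qquad
 f_l\in\Pi_{F_l}(f_{l-1})\quad(l>k).
$$
The set of these tuples is denoted by $CH$.
\end{defin}

\begin{defin}
Given real-valued functions $c_0,\dots,c_N$ of arbitrary sign, the
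\textbf{metric analogue} of the operator
\begin{equation}\label{E:op}
 A_\chi(f,x)=\sum_{l=0}^N c_l(x)f(x_l)
\end{equation}
is $A^M_\chi(F,x)=\big\{\sum_{l=0}^N c_l(x)f_l:\ \ff\in CH\big\}$.
\end{defin}

We use only two properties of chains:
\begin{align}
 |f_l-f_{l-1}|&\le d_l, && \ff\in CH,\quad 1\le l\le N,\label{E:step}\\
 \{f_k:\ \ff\in CH\}&=F_k, && 0\le k\le N.\label{E:onto}
\end{align}
The first holds because $|f_l-f_{l-1}|$ equals $\dist(f_l,F_{l-1})$ or
$\dist(f_{l-1},F_l)$. For the second, start at any point of $F_k$ and
choose nearest points successively in both directions.

\section{Piecewise linear interpolants of metric chains}\label{S:PL}

For $\ff\in CH$, let $s_\ff\in\PL$ be determined by $s_\ff(x_l)=f_l$,
$0\le l\le N$.

\begin{lemma}\label{L:main}
Suppose that $\alpha,\beta\ge0$ satisfy
\begin{equation}\label{E:knots}
 d_{i+1}+\dots+d_j\le\alpha+\beta(x_j-x_i),\qquad 0\le i<j\le N .
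\end{equation}
Then for every $\ff\in CH$
$$
 |s_\ff(z)-s_\ff(y)|\le\alpha+\beta(z-y),\qquad a\le y\le z\le b .
$$
\end{lemma}

\begin{proof}
Put $G(y,z)=|s_\ff(z)-s_\ff(y)|-\beta(z-y)$. By \eqref{E:step} and
\eqref{E:knots}, $G(y,z)\le\alpha$ when $y\le z$ are knots. An
arbitrary pair $y\le z$ lies in one of the sets
$$
 \{(y,z)\in[x_{i-1},x_i]\times[x_{j-1},x_j]:\ y\le z\},
 \qquad 1\le i\le j\le N .
$$
This set is a rectangle or a triangle whose vertices are pairs of
knots. On it $s_\ff(z)-s_\ff(y)$ is affine in $(y,z)$, so $G$ is
convex and takes its maximum at a vertex.
\end{proof}

\section{Error estimates for metric linear operators}\label{S:main}

Let $C\ge0$, and let $\phi:[a,b]\times[0,\infty)\to[0,\infty)$ be
non-decreasing in the second variable.

\begin{theorem}\label{T:main}
Let $A_\chi$ be given by~\eqref{E:op}, and let $x\in[a,b]$.
\begin{enumerate}
\item[\rm(a)] If $F\in\Lip$, and
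$|A_\chi(s,x)-s(x)|\le C\cL\,\phi(x,\dm)$ for all $s\in\PL\cap\Lip$,
then
$$
 \haus(A^M_\chi(F,x),F(x))\le\cL\dm+C\cL\,\phi(x,\dm).
$$
\item[\rm(b)] If $F$ has bounded variation, and
$|A_\chi(s,x)-s(x)|\le C\,\omega(s,\phi(x,\dm))$ for all $s\in\PL$,
then
$$
 \haus(A^M_\chi(F,x),F(x))\le
 \tfrac32\,\omega(F,\dm)+2C\,\omega(v_F,\phi(x,\dm)).
$$
\item[\rm(c)] If $F$ is continuous, $\chi$ is uniform with step $h$,
and $|A_\chi(s,x)-s(x)|\le C\,\phi(x,\omega(s,h))$ for all $s\in\PL$,
then
$$
 \haus(A^M_\chi(F,x),F(x))\le
 \tfrac32\,\omega(F,h)+C\,\phi(x,\omega(F,h)).
$$
\end{enumerate}
\end{theorem}

\begin{proof}
Let $x_k$ be a knot nearest to $x$. By \eqref{E:onto}, the sets
$$
 A^M_\chi(F,x)=\{A_\chi(s_\ff,x):\ \ff\in CH\}
 \quad\text{and}\quad F_k=\{f_k:\ \ff\in CH\}
$$
are indexed by the same chains, so their Hausdorff distance is at most
$\sup_\ff|A_\chi(s_\ff,x)-f_k|$. Since $x$ lies at most halfway from
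$x_k$ to an adjacent knot, we have
$\haus(F_k,F(x))\le\omega(F,\dm/2)$ and, by \eqref{E:step},
$|s_\ff(x)-f_k|\le\frac12\omega(F,\dm)$. Therefore
\begin{equation}\label{E:basic}
\begin{split}
 \haus(A^M_\chi(F,x),F(x))\le{}&\omega(F,\dm/2)+\tfrac12\,\omega(F,\dm)\\
 &+\sup_{\ff\in CH}|A_\chi(s_\ff,x)-s_\ff(x)| .
\end{split}
\end{equation}
The first two terms add up to at most $\frac32\omega(F,\dm)$, and to
at most $\cL\dm$ if $F\in\Lip$. The supremum is bounded by applying
the hypothesis on $A_\chi$ to $s_\ff$, for which Lemma~\ref{L:main}
supplies what is needed.

\smallskip
(a) Here $d_l\le\cL(x_l-x_{l-1})$. The lemma with $\alpha=0$,
$\beta=\cL$ gives $s_\ff\in\Lip$.

\smallskip
(b) Put $t=\phi(x,\dm)$. If $t>0$, then by \eqref{E:var} for $F$ and
\eqref{E:mod} for $v_F$,
$$
 d_{i+1}+\dots+d_j\le v_F(x_j)-v_F(x_i)
 \le\Big(1+\frac{x_j-x_i}{t}\Big)\,\omega(v_F,t).
$$
The lemma with $\alpha=\omega(v_F,t)$, $\beta=\alpha/t$ gives
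$\omega(s_\ff,t)\le2\,\omega(v_F,t)$. For $t=0$ this inequality reads
$0\le0$.

\smallskip
(c) Here $d_l\le\omega(F,h)$. The lemma with $\alpha=0$,
$\beta=\omega(F,h)/h$ gives $\omega(s_\ff,h)\le\omega(F,h)$, and
$\phi(x,\cdot)$ is non-decreasing.
\end{proof}

\begin{remark}
Parts (a), (b) and (c) contain Theorems 5.2, 5.3 and 5.4
of~\cite{DFM}. The bounds there, printed with ``$=$'' in place of
``$\le$'', are respectively
\begin{gather*}
 2\cL\dm+C\cL\,\phi(x,\dm),\qquad
 2\,\omega(F,\dm)+5C\,\omega(v_F,\phi(x,\dm)),\\
 2\,\omega(F,h)+C\,\phi(x,4\,\omega(F,h)).
\end{gather*}
It is also assumed there that $\phi$ is continuous with $\phi(x,0)=0$,
and in (b) that $F$ is continuous. These assumptions make the bounds
tend to zero with the mesh size, but the inequalities do not require
them.
\end{remark}

\begin{remark}
In~\cite{Integral,Fourier} each link of a chain may be a projection in
either direction. Properties \eqref{E:step} and \eqref{E:onto} persist
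for these chains, and for any norm on $\R^n$. Hence the theorem and
its proof apply to that setting unchanged.
\end{remark}

\section{Examples}\label{S:ex}

For positive operators the lemma gives explicit bounds directly. If
the $c_l(x)$ are nonnegative with sum $1$, and $\alpha,\beta\ge0$
satisfy~\eqref{E:knots}, then
\begin{equation}\label{E:pos}
 |A_\chi(s_\ff,x)-s_\ff(x)|\le\alpha+\beta\sum_{l=0}^N c_l(x)|x_l-x| .
\end{equation}
We apply this to two operators and then turn to sharpness. In this
section $[a,b]=[0,1]$.

\subsection{Metric Bernstein operators}

The operator $B^M_N$ corresponds to $x_l=l/N$ and
$c_l(x)=\binom Nl x^l(1-x)^{N-l}$. Put $\sigma=\sqrt{x(1-x)/N}$.

\begin{corol}
If $F$ has bounded variation, then
$$
 \haus(B^M_N(F,x),F(x))\le\tfrac32\,\omega(F,1/N)+2\,\omega(v_F,\sigma).
$$
If $F\in\Lip$, the left side is at most $\cL/N+\cL\sigma$.
\end{corol}

\begin{proof}
At $x=0$ and $x=1$ the error vanishes by~\eqref{E:onto}, so let
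$\sigma>0$. The variance of the binomial distribution gives
$\sum_l c_l(x)(x_l-x)^2=\sigma^2$. By the Cauchy--Schwarz inequality
the sum in \eqref{E:pos} is then at most $\sigma$. Choose
$\alpha,\beta$ as in the proof of Theorem~\ref{T:main}(b) with
$t=\sigma$, or as in that of~(a), and use~\eqref{E:basic}.
\end{proof}

\subsection{Metric Schoenberg operators}

The operator $S^M_{m,N}$ corresponds to $x_l=l/N$ and
$c_l(x)=b_m(Nx-l)$, where $b_m\ge0$ is the cardinal B-spline of order
$m\ge2$, which vanishes outside $(0,m)$.

\begin{corol}
If $F$ is continuous and $(m-1)/N\le x\le1$, then
$$
 \haus(S^M_{m,N}(F,x),F(x))\le\frac{m+3}{2}\,\omega(F,1/N).
$$
\end{corol}

\begin{proof}
We use the classical identities $\sum_{l\in\mathbb Z}b_m(u-l)=1$ and
$\sum_{l\in\mathbb Z}(u-l)b_m(u-l)=m/2$; see~\cite{deBoor}. For $u=Nx$
all nonzero terms have $0\le l<Nx$, so the sum in \eqref{E:pos} equals
$m/(2N)$. Take $\alpha=0$, $\beta=N\omega(F,1/N)$ and
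use~\eqref{E:basic}.
\end{proof}

\subsection{Sharpness of the constants}

Two examples show that no numerical constant in Theorem~\ref{T:main}
can be lowered over the whole class of operators admitted there. In
both, $n=1$ and $\chi=\{0,1\}$, so $\dm=h=1$.

\medskip
\noindent\emph{The first terms.} Let $A_\chi$ be linear interpolation,
for which the three hypotheses hold with $\phi=0$. Let
$F(x)=\{-p(x),\,2-q(x)\}$, where $p$ and $q$ are non-decreasing maps
of $[0,1]$ onto itself. Then $F_0=\{0,2\}$, $F_1=\{-1,1\}$ and
$\omega(F,1)=1$. Since $(0,1)$ is a chain,
$\frac12\in A^M_\chi(F,\frac12)$.

For $p(x)=q(x)=x$ we have $\cL=1$ and
$F(\frac12)=\{-\frac12,\frac32\}$. The error at $\frac12$ is at least
$1$, so equality holds in~(a). For $p(x)=\min\{2x,1\}$ and
$q(x)=\max\{2x-1,0\}$ we have $F(\frac12)=\{-1,2\}$. The error is at
least $\frac32$, so equality holds in (b) and~(c).

\medskip
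\noindent\emph{The second terms.} Fix $\frac12<t<1$. The operator
$$
 A_\chi(f,x)=(1-x)f(0)+xf(1)+Ct\,\big(f(1)-f(0)\big)
$$
satisfies the three hypotheses with $\phi(x,u)=tu$. For $F(x)=\{x\}$
the error is $Ct$, which equals the second term in (a), with $\cL=1$,
and in~(c).

Next let $F(x)=\{g(x)\}$, where $g$ is the piecewise linear function
with values $0,1,1,2$ at $0,\,1-t,\,t,\,1$. Then $v_F=g$, and
$g(y+t)-g(y)=1$ for $0\le y\le1-t$. Hence $\omega(v_F,t)=1$, while the
error at $x=0$ is $2Ct$.

The first terms of the bounds do not depend on $C$. Letting
$C\to\infty$, and then $t\to1$, we see that the factors $1$, $2$ and
$1$ in the second terms of (a), (b) and (c) are best possible.

\end{document}
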